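# Bergman–Einstein metrics and spherical boundaries: a proof by a second-moment identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Li proved that a Stein space with compact smooth strongly pseudoconvex boundary and Kähler–Einstein Bergman metric has spherical boundary. The known proofs identify higher coefficients of Fefferman's expansion with CR curvature, by different theorems in dimension two and in higher dimensions. We give one short proof for all dimensions which needs only the leading coefficient. It compares the second moment of the image of Bergman's representative map with that of a ball.

## 1. Introduction

Let $\Omega$ be a reduced Stein space of pure dimension $n$ and let $M=\operatorname{Reg}\Omega$. Let $A^2$ be the space of square-integrable holomorphic $n$-forms on $M$, and $K$ its reproducing kernel. In local coordinates the Bergman metric is $i\partial\bar\partial\log K(z,z)$. As in [HL], $\Omega$ is open in a larger complex space, which is nonsingular along the smooth part of $\partial\Omega$. A real hypersurface is *spherical* if it is locally CR diffeomorphic to the sphere.

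**Theorem.** *Let $S$ be an open piece of $\partial\Omega$ which is smooth and strongly pseudoconvex. If the Bergman metric is Kähler–Einstein near $S$, then $S$ is spherical.*

The case where $S=\partial\Omega$ is compact is the main theorem of Huang and Li [HL, Theorem 1.1]. For $n=1$ there is nothing to prove, so we assume $n\ge2$.

### Previous proofs

For bounded strongly pseudoconvex domains in $\mathbb C^n$, sphericity is the main step in the solution of Cheng's conjecture by Fu–Wong [FW] and Nemirovski–Shafikov [NS] for $n=2$, and by Huang–Xiao [HX] for all $n$. Huang–Li [HL] treated Stein spaces, and Hsiao–Huang–Li [HHL] treated possibly unbounded pseudoconvex domains.

The established argument has four stages.

1. Localize $K$, using regularity estimates for the $\bar\partial$-Neumann problem.
2. Turn the Einstein condition into a Monge–Ampère equation.
3. Show that the logarithmic term of $K$ vanishes to infinite order, and build a Fefferman defining function from $K$.
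4. For $n=2$, apply the Burns–Graham computation of the logarithmic term [Gr]. For $n\ge3$, apply Christoffers' computation of the second-order coefficient [Ch].

The shortest version I know is that of [HL2], which covers $n\ge3$ and needs only constant scalar curvature. It replaces stage 3 by an expansion of Martin [Ma], and still relies on [Ch]. In each version the link with CR curvature comes from the computations quoted in stage 4.

### What is new

The contribution is the proof. Stages 3 and 4 are replaced by an exact identity, Proposition 3, which follows from the reproducing property and a change of variables. We use no Fefferman defining function, no vanishing of the logarithmic term, no invariant theory of the kernel, and no distinction between dimensions. Stage 1 is reduced to Hörmander's estimate and Pythagoras' theorem. Apart from textbook facts, we quote only the three classical results of Section 2.

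Several ideas are borrowed. Representative coordinates are due to Bergman, and were used at the boundary by Webster [We] and Bell–Ligocka [BL]. The comparison of moments is the "bathtub principle", which Yuan [Yu] applied to Bergman–Einstein metrics at the centre of a Reinhardt domain. Yuan's paper takes local sphericity as an input. The estimate (2) below is obtained as in [HHL]. Lemma 2 is the identity of [FW], proved with analytic discs as in [HL].

## 2. Notation and classical tools

Put $m=n+1$. Let $\nu$ be Lebesgue measure on $\mathbb C^n$, normalized so that the unit ball has mass $1$. In a chart we identify an $n$-form with its coefficient, and we normalize the $L^2$ norm of forms to agree with that of $L^2(\nu)$. This does not change the Bergman metric.

For a real $C^2$ function $u$, set
$$
W[u]=\begin{pmatrix}u&u_{\bar k}\\ u_j&u_{j\bar k}\end{pmatrix},\qquad J(u)=(-1)^n\det W[u].
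$$
Row and column operations give
$$
J(u)=u^m\det\big(-(\log u)_{j\bar k}\big)\ \text{ where }u>0,\qquad J(fu)=f^mJ(u)\ \text{ where }u=0. \tag{1}
$$

Write $z=(z',z_n)$. Give $z'$ weight $1$ and $z_n$ weight $2$, and put $|z|_*=|z'|+|z_n|^{1/2}$. A local biholomorphism fixing $0$, whose differential preserves $\{z_n=0\}$, changes $|z|_*$ by a bounded factor.

**(A) The $L^2$ estimate** (Hörmander [Hö], Demailly [De]). *Let $\varphi$ be a bounded smooth plurisubharmonic function on a Stein manifold, with $\varphi-|z|^2$ plurisubharmonic on a coordinate patch $V$. Let $\alpha$ be a smooth $\bar\partial$-closed $(n,1)$-form which vanishes outside $V$ and has coefficients in $L^2(V)$. Then $\alpha=\bar\partial\beta$ for an $(n,0)$-form $\beta$ with $\|\beta\|\le C\|\alpha\|_{L^2(V)}$, where $C$ is independent of $\alpha$.*

**(B) The form of the kernel in $\mathbb C^n$** (Fefferman [Fe], Boutet de Monvel–Sjöstrand [BS]; the leading coefficient is in [Hö]). *Let $D=\{r>0\}\Subset\mathbb C^n$ be strongly pseudoconvex, with smooth defining function $r$. Then*
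$$
K_D=a\rho^{-m}+b\log\rho,\qquad a,b,\rho\in C^\infty(\bar D\times\bar D).
$$
*Here $\rho(z,z)=r(z)$, the derivatives $\bar\partial_z\rho$ and $\partial_p\rho$ of $\rho(z,p)$ vanish on the diagonal, and $\operatorname{Re}\rho>0$ off the boundary diagonal. For $z\in\partial D$ one has $a(z,z)=J(r)(z)$.*

In particular, $K_D$ is smooth off the boundary diagonal. Result (B) is the one deep analytic input. The earlier proofs use its restriction to the diagonal together with formulas for higher coefficients.

**(C) Umbilical hypersurfaces are spherical** (Cartan [Ca], Chern–Moser [CM]). *Let $S$ be a smooth strongly pseudoconvex hypersurface. Suppose that each point of $S$ is the origin of holomorphic coordinates in which*
$$
2\operatorname{Re}z_n-|z'|^2=O(|z|_*^7)\quad\text{on }S.
$$
*Then $S$ is spherical.*

Indeed, the CR curvature at the origin is the term of weight $4$ (for $n\ge3$) or weight $6$ (for $n=2$) in the normal form. The hypothesis makes it vanish at every point.

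### The local setting

Fix a point of $S$. We will verify the hypothesis of (C) there. Choose coordinates centred at this point in which $\Omega$ is given by $r>0$, with
$$
r=2\operatorname{Re}z_n-|z|^2+O(|z|^3).
$$
Let $U_t=\Omega\cap\{|z|<t\}$. For small $R$, the set $U_R$ is convex and $|z|^2\le4\operatorname{Re}z_n$ on it. Moreover $U_R\subset D\subset\Omega$ for some smoothly bounded strongly convex domain $D$ in the chart. We apply (B) to $D$, with a defining function equal to $r$ near $0$. Then
$$
a(0,0)=1,\qquad \rho(z,0)=z_n+O(|z|^2).
$$

Write $U=U_\varepsilon$, where $\varepsilon$ is small and will be decreased finitely many times. For $p\in D$, the form $K(\cdot,p)\in A^2$ represents evaluation at $p$ in these coordinates.

## 3. Localization and the Einstein equation

**Lemma 1.** *For all small $\varepsilon$:*

1. *$K-K_D\in C^\infty(\bar U\times\bar U)$;*
2. *$K(\cdot,p)$ and $\partial_{\bar p_k}K(\cdot,p)$ stay bounded in $L^2(M\setminus U)$ as $p\to0$.*

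*Proof.* On $U_R$ we have $\psi:=|z|^2-8\operatorname{Re}z_n\le-|z|^2$. Take a smooth convex nondecreasing function $\theta$ which is constant on $(-\infty,-R^2/4]$ and equals the identity near $0$. Then $\theta\circ\psi$ extends by a constant to a bounded plurisubharmonic function on $M$. It equals $\psi$ on $U_{3\varepsilon}$ if $\varepsilon$ is small.

Choose a holomorphic function on $\Omega$ which vanishes on the singular set but on no irreducible component. The complement of its zero set is a Stein manifold, and $L^2$ holomorphic $n$-forms on this complement extend to $M$. Let $P$ be the orthogonal projection onto $A^2$. Applying (A) on the complement gives
$$
\|(I-P)f\|\le C\|\bar\partial f\| \tag{2}
$$
for smooth $L^2$ forms $f$ of type $(n,0)$ on $M$ which vanish outside $U_{3\varepsilon}$.

Let $k_p$ be $K_D(\cdot,p)$ extended by zero to $M$. Pairing with $k_p$ evaluates elements of $A^2$ at $p$, so $Pk_p=K(\cdot,p)$. Hence $e_p=(I-P)k_p$ satisfies
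$$
K(\cdot,p)=k_p-e_p,\qquad K_D(z,p)-K(z,p)=\langle e_p,e_z\rangle. \tag{3}
$$

Take $\chi\in C_c^\infty(\{|z|<3\varepsilon\})$ with $\chi=1$ for $|z|\le2\varepsilon$. The map $p\mapsto k_p\in L^2$ is antiholomorphic. By (2), for every multi-index $\gamma$,
$$
\|\partial_{\bar p}^\gamma e_p\|\le\|(1-\chi)\partial_{\bar p}^\gamma k_p\|+C\|\bar\partial\chi\wedge\partial_{\bar p}^\gamma k_p\|.
$$
The right side is bounded for $p\in U$, because $K_D$ is smooth off the boundary diagonal. The first formula in (3) now gives assertion 2. The second shows that every derivative of $K_D-K$ is bounded on the convex set $U\times U$, which gives assertion 1. ∎

Absorb $\rho^m(K-K_D)$ into $a$. Then $K=a\rho^{-m}+b\log\rho$ on $U\times U$, and $a$ is unchanged on the boundary diagonal. After decreasing $\varepsilon$, we can define
$$
L=K^{-1/m}=\rho\,\big(a+b\rho^m\log\rho\big)^{-1/m}. \tag{4}
$$
On $U\times U$ the function $L(z,p)$ is nonzero and holomorphic in $(z,\bar p)$. Since $m\ge3$, it belongs to $C^2(\bar U\times\bar U)$. Put
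$$
u(z)=L(z,z),\qquad g=\big(-(\log u)_{j\bar k}\big),\qquad \eta_p(z)=\big(\partial_{\bar p_k}\log L(z,p)\big)_{k=1}^n .
$$
Thus $mg$ is the Bergman metric. Up to an affine map, $\eta_p$ is Bergman's representative map centred at $p$.

**Lemma 2.** *We have $J(u)=1$ on $\bar U$. Consequently, for $z,p\in U$,*
$$
\det g(p)=K(p,p),\qquad \det\eta_p'(z)=(-1)^nK(z,p). \tag{5}
$$

*Proof.* By (1), (4) and the value of $a$ in (B), we have $J(u)=1$ on $S\cap\bar U$. Since $\det g=J(u)u^{-m}$, the Einstein condition says that $\log J(u)+\kappa\log u$ is pluriharmonic for some real constant $\kappa$.

Take $z\in U$ with $4\operatorname{Re}z_n<\varepsilon^2$, and slice $U$ by the complex line through $z$ parallel to the $z_1$-axis. Every point $w$ of the slice satisfies $|w|^2\le4\operatorname{Re}z_n<\varepsilon^2$, so the boundary of the slice lies in $S$. At that boundary, $\log J(u)\to0$ and $\log u\to-\infty$. The maximum principle forces first $\kappa=0$, and then $J(u)=1$ on the slice. These slices fill an open set, so $J(u)=1$ on $U$ by real analyticity, and on $\bar U$ by continuity.

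This proves the first formula in (5), and the second for $z=p$. Both sides of the second are holomorphic in $(z,\bar p)$, so it holds on $U\times U$. ∎

### Injectivity of the representative map

Let $\iota(\eta)=(\eta_1,\dots,\eta_{n-1},1)/\eta_n$, a projective involution, and set
$$
F_p=\iota\circ\eta_p=\frac{(L_{\bar p_1},\dots,L_{\bar p_{n-1}},L)}{L_{\bar p_n}}(\cdot,p).
$$
At $z=p=0$, the vector $(L,L_{\bar p_1},\dots,L_{\bar p_n})$ is the first row of $W[u](0)$, namely $(0,\dots,0,1)$. So for small $\varepsilon$, the map $(z,p)\mapsto F_p(z)$ is $C^1$ on $\bar U\times\bar U$.

Write $F=F_0=(F^1,\dots,F^n)$. Then $F(0)=0$ and $dF^n(0)=dz_n$. Expanding $\det W[u](0)$ along its first row gives $\det F'(0)=\pm1$. Decrease $\varepsilon$ a last time so that
$$
\|F'(0)^{-1}F_p'(z)-I\|\le\tfrac12\qquad(z,p\in\bar U).
$$
Since $\bar U$ is convex, every $F_p$ is injective on $\bar U$. Hence $\eta_p$ is injective on $U$ for every $p\in U$.

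## 4. The moment identity

For row vectors $X\in\mathbb C^{n+1}$, define the Hermitian form
$$
H_p(X)=X\,W[u](p)^{-1}X^* .
$$
By Lemma 2, it depends continuously on $p\in\bar U$.

For $p\in U$, write $\delta=u(p)$, $\ell=\eta_p(p)$ and $g=g(p)$. Then
$$
W[u](p)=\delta\begin{pmatrix}1&0\\ \ell^*&I\end{pmatrix}\begin{pmatrix}1&0\\0&-g\end{pmatrix}\begin{pmatrix}1&\ell\\0&I\end{pmatrix}.
$$
Therefore, for $s\in\mathbb C$ and $\eta\in\mathbb C^n$,
$$
\delta H_p(s,\eta)=|s|^2-(\eta-s\ell)\,g^{-1}(\eta-s\ell)^* . \tag{6}
$$
In particular, $E_p=\{\eta:H_p(1,\eta)>0\}$ is an ellipsoid.

Consider the following vector of elements of $A^2$:
$$
Y_p=(Y^0,\dots,Y^n)=\Big(K,\,-\tfrac1mK_{\bar p_1},\dots,-\tfrac1mK_{\bar p_n}\Big)(\cdot,p).
$$
Then $H_p(Y_p)$ is an integrable density on all of $M$. On $U$ we have $Y_p=K(\cdot,p)\,(1,\eta_p)$.

**Proposition 3.** *For every $p\in U$, with $\triangle$ denoting symmetric difference,*
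$$
\int_{\eta_p(U)\,\triangle\,E_p}|H_p(1,\eta)|\,d\nu(\eta)=\int_{M\setminus U}H_p(Y_p). \tag{7}
$$

*Proof.* We compute three integrals.

*Over $M$.* Put $Z_k=Y^k-\ell_kY^0$. The reproducing property gives $\|Y^0\|^2=K(p,p)$ and
$$
\langle Z_k,Z_j\rangle=\frac1{m^2}\Big(K_{j\bar k}-\frac{K_jK_{\bar k}}K\Big)(p,p)=\frac{K(p,p)}m\,g_{j\bar k}.
$$
By (6),
$$
\int_MH_p(Y_p)=\frac{K(p,p)}\delta\Big(1-\frac nm\Big).
$$

*Over the ellipsoid.* The substitution $\eta=\ell+\zeta g^{1/2}$ gives
$$
\int_{E_p}H_p(1,\eta)\,d\nu=\frac{\det g}\delta\int_{|\zeta|<1}(1-|\zeta|^2)\,d\nu=\frac{\det g}\delta\Big(1-\frac nm\Big).
$$
By (5), these first two integrals are equal.

*Over $U$.* The map $\eta_p$ is injective, and by (5) its real Jacobian is $|K(\cdot,p)|^2$. Hence
$$
\int_UH_p(Y_p)=\int_{\eta_p(U)}H_p(1,\eta)\,d\nu .
$$

Subtracting, we obtain
$$
\int_{M\setminus U}H_p(Y_p)=\int_{E_p}H_p(1,\eta)\,d\nu-\int_{\eta_p(U)}H_p(1,\eta)\,d\nu .
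$$
This is (7), because $H_p(1,\eta)$ is positive on $E_p$ and nonpositive elsewhere. ∎

## 5. Proof of the Theorem

### Step 1. Let $p$ tend to the boundary

By Lemma 1 and the continuity of $H_p$, the right side of (7) stays bounded as $p\to0$. On the left, substitute $\eta=\iota(\xi)$ and put $q_p(\xi)=H_p(\xi_n,\xi',1)$. Then $H_p(1,\eta)=|\xi_n|^{-2}q_p(\xi)$, and $\iota$ has real Jacobian $|\xi_n|^{-2n-2}$. Thus
$$
\int_{F_p(U)\,\triangle\,\{q_p>0\}}|q_p|\,|\xi_n|^{-2n-4}\,d\nu\le C .
$$

As $p\to0$, we have $q_p\to q:=q_0$, and $F_p\to F$ in $C^1(\bar U)$. A point outside $F(\bar U)$ is eventually outside $F_p(U)$. A point of $F(U)$ is eventually in $F_p(U)$, by the inverse function theorem. The set $F(\partial U)$ has measure zero. Fatou's lemma therefore gives
$$
\int_{F(U)\,\triangle\,\{q>0\}}|q|\,|\xi_n|^{-2n-4}\,d\nu<\infty . \tag{8}
$$

The form $H_0$ is nondegenerate, and by (6) it is a limit of forms of signature $(1,n)$. So the quadric $\{q=0\}$ is projectively equivalent to the sphere. Since the first row of $W[u](0)$ is $(0,\dots,0,1)$, the last row of its inverse is $(1,0,\dots,0)$. Hence
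$$
q=2\operatorname{Re}\xi_n+O(|\xi|^2).
$$

It remains to read off from (8) that $S$ osculates this quadric.

### Step 2. Replace $F$ by a Taylor polynomial

We claim that there is a holomorphic polynomial map $T$ such that, on $\bar U$,
$$
F^j-T^j=o(|z|_*^5)\quad(j<n),\qquad F^n-T^n=o(|z|_*^6). \tag{9}
$$

By (4), $L$ differs from the smooth function $\rho a^{-1/m}$ by $O(|\rho^{m+1}\log\rho|)$. Their first derivatives differ by $O(|\rho^m\log\rho|)$. At $p=0$, both $\rho$ and $L$ are $O(|z|_*^2)$. Since $m\ge3$, the map $F$ differs from a smooth map by errors of the sizes in (9). Taylor's formula then gives (9) with polynomials $T^j$ in $z,\bar z$, of weight at most $5$ for $j<n$ and at most $6$ for $j=n$.

These polynomials are holomorphic, by induction on the weight. Suppose the part $Q$ of $T^j$ of weight less than $k$ is holomorphic. The part of weight $k$ is the limit, as $t\downarrow0$, of the holomorphic functions $t^{-k}(F^j-Q)(tz',t^2z_n)$. The convergence is locally uniform on $\{2\operatorname{Re}z_n>|z'|^2\}$, so this part is holomorphic too. This proves the claim.

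By (9), $T(0)=0$ and $T'(0)=F'(0)$. So $T$ is a holomorphic change of coordinates near $0$, and $|T(z)|_*$ is comparable to $|z|_*$.

### Step 3. Count weights

Write $\xi_n=x+iy$, $v=(\xi',y)$ and $|v|_*=|\xi'|+|y|^{1/2}$. Near $0$, the hypersurfaces $T(S)$, $F(S)$ and $\{q=0\}$ are graphs
$$
x=\phi_T(v),\qquad x=\phi_F(v),\qquad x=\phi_q(v).
$$
Here $\phi_F$ is $C^1$, while $\phi_T$ and $\phi_q$ are smooth and $O(|v|^2)$. Near $0$, the set $\{q>0\}$ is $\{x>\phi_q\}$. Since $F$ is injective on $\bar U$, the set $F(U)$ near $0$ is $\{x>\phi_F\}$.

By (9), the map $F\circ T^{-1}$ moves the point $(v,\phi_T(v))$ by $o(|v|_*^5)$ in $v$ and by $o(|v|_*^6)$ in $x$. Since $d\phi_T=O(|v|_*)$, it follows that
$$
\phi_F-\phi_T=o(|v|_*^6). \tag{10}
$$

Between the graphs of $\phi_F$ and $\phi_q$ we have $|q|\ge|x-\phi_q(v)|$ and $|\xi_n|\le C|v|_*^2$. Integrating in $x$, we get from (8) that, for small $t_0$,
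$$
\int_{|v|_*<t_0}\frac{(\phi_F-\phi_q)^2}{|v|_*^{4n+8}}\,dv<\infty . \tag{11}
$$

Suppose the Taylor series of $\phi_T-\phi_q$ has a nonzero term of weight at most $6$. Let $G$ be its homogeneous part of lowest weight, say $k$. By (10),
$$
\phi_F-\phi_q=G+o(|v|_*^k).
$$
The dilation $(\xi',y)\mapsto(t\xi',t^2y)$ multiplies $dv$ by $t^{2n}$. So the shell $t<|v|_*<2t$ contributes
$$
(c+o(1))\,t^{2k-2n-8},\qquad c>0,
$$
to (11). Since $k\le6\le n+4$, this does not tend to $0$ with $t$. That contradicts (11).

Hence $\phi_T-\phi_q=O(|v|_*^7)$, that is, $q=O(|\xi|_*^7)$ on $T(S)$. A projective map fixing $0$ carries $\{q=0\}$ to $\{2\operatorname{Re}\xi_n=|\xi'|^2\}$. It preserves the complex tangent hyperplane $\{\xi_n=0\}$, so it changes $|\xi|_*$ by a bounded factor. Composing it with $T$ gives the coordinates required in (C).

The point of $S$ was arbitrary, so $S$ is spherical. ∎
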